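\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Hawkes Processes with Non-Integrable Inhibition]{Central Limit Theorem and Phase Transition for Nonlinear Hawkes Processes with Non-Integrable Inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear Hawkes processes with self-inhibition of arbitrary strength whose kernel $h$ need not be integrable. For a class of kernels that includes all power laws, we construct the stationary versions, prove their uniqueness and determine their fluctuations. If $\int_0^\infty(1+\int_0^t h)^{-2}dt=\infty$, the process is weakly mixing and satisfies a central limit theorem. Otherwise the variance of the number of points stays bounded and the process has a periodic factor. For $h(t)=(1+t)^{-a}$ the transition is at $a=1/2$, and for $1/2<a<1$ the scaling limit is a fractional Brownian motion with Hurst index $a-1/2$.
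\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

In the point process introduced by Hawkes \cite{Hawkes}, each event raises the rate of later events. Many systems behave in the opposite way. A neuron that has just fired, for example, is less likely to fire again. An intensity cannot be negative, so inhibition requires a nonlinear model, and this is one of the main reasons for studying nonlinear Hawkes processes.

The theory of these processes assumes that the total influence of one event is finite. The inhibition seen in data can decay too slowly for this. Pozzorini et al.\ \cite{Pozzorini} fitted a model of this type to cortical neurons. They found that the effect of a spike lasts more than twenty seconds and decays as a power law with exponent below one, and that it removes the slow fluctuations from the spike train.

In this paper we develop the limit theory for such kernels. The usual central limit theorem, with normalization $\sqrt t$, degenerates as soon as the kernel is not integrable. As the memory gets longer, Brownian fluctuations give way to fractional Brownian ones, then to logarithmic ones, and finally to bounded ones. In the last regime the process keeps a fixed phase forever, although nothing in its dynamics is periodic. None of the results requires the interaction to be weak.

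\subsection{Nonlinear Hawkes Processes}

Let $N$ be a simple point process on $\R$. We write $N_t=N(0,t]$ for $t\ge0$ and $N_t=-N(t,0]$ for $t<0$, and we denote the time shifts by $\theta_t$. A self-inhibiting Hawkes process has the intensity $\lambda_t=\lambda(Z_{t-})$, where
\begin{equation}\label{classical}
Z_t=-\int_{(-\infty,t]}h(t-s)N(ds).
\end{equation}
The rate function $\lambda(\cdot):\R\to\R^+$ is nondecreasing and the kernel $h(\cdot)$ decreases to $0$. We take $h(0)=1$, since the strength of the interaction can be absorbed in $\lambda(\cdot)$, and we put
\[
k(t)=-h'(t),\qquad G(t)=\int_0^th(s)ds.
\]

If $\Vert h\Vert_{L^1}=\infty$ and $N$ is stationary, the integral in \eqref{classical} diverges and must be balanced by an infinite constant input. Its increments still make sense, because $k$ is integrable:
\begin{equation}\label{dynamics}
Z_t-Z_s=\int_0^\infty k(x)N(s-x,t-x]\,dx-N(s,t],\qquad s\le t.
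\end{equation}
By a \emph{stationary solution} we mean a jointly stationary pair $(N,Z)$ such that $\mu:=\E[N_1]\in(0,\infty)$, equation \eqref{dynamics} holds, and $N$ has the intensity $\lambda_t=\lambda(Z_{t-})$ in the filtration $(\mathcal F_t)$ generated by the pair. When $\Vert h\Vert_{L^1}<\infty$ we also require \eqref{classical}, and the notion is then the usual one. When $\Vert h\Vert_{L^1}=\infty$, the mean intensity $\mu$ takes the place of the constant input as a free parameter.

\subsection{Limit Theorems for Hawkes Processes}

For linear Hawkes processes, the central limit theorem is due to Hawkes and Oakes \cite{HawkesOakes} and its functional form to Bacry et al.\ \cite{Bacry}. Br\'emaud and Massouli\'e \cite{Bremaud} proved that a nonlinear Hawkes process has a unique stationary version under the contraction condition $\operatorname{Lip}(\lambda)\Vert h\Vert_{L^1}<1$. For the self-exciting process, with $h$ decreasing and $\int_0^\infty th(t)dt<\infty$, Zhu \cite{Zhu} proved under the same condition that
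\begin{equation}\label{zhu}
\frac{N_{\cdot t}-\cdot\mu t}{\sqrt t}\to cB(\cdot),\qquad 0<c<\infty,
\end{equation}
where $B$ is a standard Brownian motion. Recently, Wang and Zhu \cite{WangZhu} obtained moderate deviations and the inequality $c^2\ge\mu$ for sublinear rate functions. Massat \cite{Massat} proved a quantitative functional limit theorem for the compensated process without monotonicity assumptions. Both papers keep the contraction and first moment conditions.

Strong inhibition has been treated by renewal methods. Costa et al.\ \cite{Costa} and Cattiaux et al.\ \cite{Cattiaux} consider kernels with compact support, and Raad \cite{Raad} considers kernels with enough moments. Their central limit theorems also have the normalization $\sqrt t$. Costa and Ligonni\`ere \cite{CostaL} apply a branching construction to a case of infinite inhibition. Other scalings, including fractional ones, are known for self-exciting processes at or near instability; see Jaisson and Rosenbaum \cite{Jaisson} and Horst and Xu \cite{Horst}.

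At the other extreme, an inhibition that never decays, $h\equiv1$, gives the self-correcting process of Isham and Westcott \cite{Isham}. It is Markovian and its variance is bounded. To our knowledge, neither the stationary versions nor their fluctuations have been described for the kernels in between, which tend to zero but are not integrable.

\subsection{Main Results}

We work under the following assumption.

\begin{assumption}\label{A}
The kernel is $h(t)=\int_t^\infty k(s)ds$, where $k$ is a positive, continuous and log-convex probability density on $[0,\infty)$. In addition, one of the following holds.
\begin{itemize}
\item[(a)] $\lambda(\cdot):\R\to(0,\infty)$ is $C^1$, and for some $\alpha\ge1$ and all $z$,
\[
\alpha^{-1}(1+|z|)^{-\alpha}\le\lambda'(z)/\lambda(z)\le\alpha.
\]
\item[(b)] $\lambda(z)=\beta\max(z,0)$ with $\beta>0$, and $h$ is regularly varying with index in $(-1,0)$.
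\end{itemize}
\end{assumption}

The condition on $h$ holds for every completely monotone kernel with $h(0)=1$, $h(\infty)=0$ and $h'(0)>-\infty$. In particular it holds for $(1+t)^{-a}$ with any $a>0$. Case (a) contains the rate functions $\nu e^{\beta z}$ and $\log(1+\nu e^{\beta z})$ for all $\nu,\beta>0$.

\begin{theorem}\label{existence}
Let Assumption \ref{A} hold. If $\Vert h\Vert_{L^1}<\infty$, there is exactly one stationary solution in law, and it is ergodic. If $\Vert h\Vert_{L^1}=\infty$, then for every $\mu\in(\inf\lambda,\sup\lambda)$ there is exactly one ergodic stationary solution in law with mean intensity $\mu$. In both cases $\bar z:=\E[Z_0]$ is finite and
\begin{equation}\label{centered}
Z_t=\bar z-\lim_{r\to\infty}\int_{(t-r,t]}h(t-s)\bigl(N(ds)-\mu\,ds\bigr)\qquad\text{in }L^2.
\end{equation}
\end{theorem}

Thus $Z_t$ is a function of the past of $N$, and $N$ is a Hawkes process with centered input. From now on $(N,Z)$ is one of the solutions of Theorem \ref{existence}. Let $u=\sum_{j\ge1}k^{*j}$ be the renewal density of $k$, with $u=0$ on $(-\infty,0)$, and let
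\begin{equation}\label{vdef}
v(t)=\int_\R\bigl(u(t-s)-u(-s)\bigr)^2ds.
\end{equation}
This function depends only on $h$. We will see that
\begin{equation}\label{vorder}
v(t)\asymp\int_0^t\frac{ds}{(1+G(s))^2},\qquad t\ge1,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants. Our main result is the following.

\begin{theorem}\label{main}
Under Assumption \ref{A}, the limit
\[
\sigma^2=\lim_{t\to\infty}\frac1t\Var\Bigl(\int_0^tZ_sds\Bigr)
\]
exists and $0<\sigma<\infty$.

(i) If $\int_0^\infty(1+G(s))^{-2}ds=\infty$, then as $t\to\infty$,
\[
\Var(N_t)\sim\sigma^2v(t)\qquad\text{and}\qquad\frac{N_t-\mu t}{\sqrt{v(t)}}\to\mathcal N(0,\sigma^2).
\]

Suppose next that $G$ is regularly varying with index $\kappa\in[0,1)$, and put $b(T)=\sqrt T/(\Gamma(1+\kappa)G(T))$.

(ii) If $\kappa<1/2$, then as $T\to\infty$,
\[
\frac{N_{\cdot T}-\cdot\mu T}{b(T)}\to\frac{\sigma}{\sqrt{\Gamma(2-2\kappa)\cos\pi\kappa}}\,B_H(\cdot),\qquad H=\frac12-\kappa,
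\]
weakly in $D[0,1]$ with the Skorokhod topology. Here $B_H$ is a fractional Brownian motion with $\E[B_H(t)^2]=t^{2H}$.

(iii) For every $\kappa\in[0,1)$ and $\psi\in C_c^2(\R)$, with $\hat\psi(\omega)=\int e^{-i\omega t}\psi(t)dt$,
\[
\frac1{b(T)}\int_\R\psi\Bigl(\frac tT\Bigr)\bigl(N(dt)-\mu\,dt\bigr)\to
\mathcal N\Bigl(0,\frac{\sigma^2}{2\pi}\int_\R|\omega|^{2\kappa}|\hat\psi(\omega)|^2d\omega\Bigr).
\]
\end{theorem}

The integral test in (i) marks a phase transition. Recall that an ergodic process is weakly mixing if there is no random variable $\chi$ with $|\chi|=1$ and no $\omega\ne0$ such that $\chi\circ\theta_t=e^{i\omega t}\chi$ for all $t$.

\begin{theorem}\label{transition}
Under Assumption \ref{A}, $N$ is weakly mixing if and only if
\[
\int_0^\infty\frac{ds}{(1+G(s))^2}=\infty.
\]
If the integral is finite, then $\sup_t\Var(N_t)<\infty$ and $N_t-\mu t=\eta-\eta\circ\theta_t$ for some $\eta\in L^2$. In that case $\chi=e^{2\pi i\eta}$ satisfies $\chi\circ\theta_t=e^{2\pi i\mu t}\chi$.
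\end{theorem}

\begin{remark}
For $h(t)=(1+t)^{-a}$ the results are as follows.
\begin{center}\upshape
\begin{tabular}{lll}
\hline
exponent & $\Var(N_t)$ & behavior of $N_t-\mu t$\\
\hline
$a>1$ & $\sim\sigma^2(a-1)^2t$ & Brownian limit\\
$a=1$ & $\sim\sigma^2t/\log^2t$ & Brownian limit\\
$1/2<a<1$ & $\sim\mathrm{const}\cdot t^{2a-1}$ & fractional Brownian limit, $H=a-1/2$\\
$a=1/2$ & $\sim2\sigma^2\pi^{-2}\log t$ & Gaussian limit\\
$0<a<1/2$ & bounded & periodic factor of period $1/\mu$\\
\hline
\end{tabular}
\end{center}
For $a=1/2$ we used $u(t)\sim1/(\pi\sqrt t)$, which gives $v(t)=2\int_0^tu^2+O(1)$. In general $\Var(N_t)=o(t)$, that is, $N$ is hyperuniform, exactly when $\Vert h\Vert_{L^1}=\infty$. For integrable $h$, part (ii) gives \eqref{zhu} with no contraction or moment condition. The rate function affects the limits only through $\sigma$, for which we have no closed formula.
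\end{remark}

\begin{remark}
The same regimes occur in one-dimensional particle systems in equilibrium. Boursier \cite{Boursier} proved fractional Gaussian fluctuations for the Riesz gas, Costin and Lebowitz \cite{Costin} proved the logarithmic central limit theorem for random matrices, and Lelotte \cite{Lelotte} studied phase transitions for longer ranges. Those models are defined by a Hamiltonian, whereas ours is defined by a causal dynamics. The observation that bounded fluctuations force a periodic factor is due to Aizenman, Goldstein and Lebowitz \cite{AGL}.
\end{remark}

\section{Proofs}

We first derive Theorem \ref{main} from two facts. The centered counting process is an explicit linear functional of $Z$ (Lemma \ref{inversion}), and the integral of $Z$ is close to a nondegenerate martingale, whatever the decay of $h$ (Lemmas \ref{martingale} and \ref{positive}). The second fact is the difficult one. It rests on Lemma \ref{response}, a pathwise bound on the response of the gaps between points to the driving noise, which replaces the contraction condition. The same lemma gives the uniqueness in Theorem \ref{existence}. Theorem \ref{transition} is proved last. None of the lemmas uses Theorem \ref{main} or formula \eqref{centered}.

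We write $\Vert\cdot\Vert_p$ for norms of random variables and $\Vert\cdot\Vert_{L^p}$ for norms of functions. Constants $C$, $C_p$ may change from line to line. In case (b) we take $\beta=1$, which amounts to a change of the unit of time.

We will use three known results. The first applies because the log-convexity of $k$ makes the failure rate $k/h$ nonincreasing. Put $U(t)=1+\int_0^tu(s)ds$.

\begin{theorem}[{\cite[Theorem 3]{Brown}, \cite[Lemma 1]{Erickson}, \cite[Section 1.7]{BGT}}]\label{renewal}
The function $u$ is continuous and nonincreasing on $[0,\infty)$, and $t/G(t)\le U(t)\le2t/G(t)$. If $G$ is regularly varying with index $\kappa\in[0,1)$, then
\[
U(t)\sim\frac{t}{\Gamma(2-\kappa)\Gamma(1+\kappa)G(t)},\qquad u(t)\sim(1-\kappa)\frac{U(t)}t.
\]
\end{theorem}

We let $\mathsf m$ be the finite measure on $(0,\infty]$ with $\mathsf m(x,\infty]=u(x)$.

\begin{theorem}[\cite{Rebolledo}]\label{MCLT}
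Let $f_T$ be predictable processes. Suppose that $\int f_T^2\lambda_sds\to c^2$ in probability and $\E\int f_T^21_{\{|f_T|>\epsilon\}}\lambda_sds\to0$ for every $\epsilon>0$. Then $\int f_T(s)(N(ds)-\lambda_sds)\to\mathcal N(0,c^2)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{Pisier}}]\label{poincare}
Let $\xi_1,\dots,\xi_n$ be independent standard exponential variables and let $V\in L^2$ be a $C^1$ function of them. For $p\ge2$, with $C_p$ independent of $n$,
\begin{equation}\label{PI}
\Vert V-\E V\Vert_p\le C_p\Bigl\Vert\Bigl(\sum_m\xi_m(\partial_mV)^2\Bigr)^{1/2}\Bigr\Vert_p.
\end{equation}
\end{theorem}

This is the Gaussian inequality of \cite{Pisier}, with $2\xi_m$ written as the sum of the squares of two standard Gaussian variables. Integration by parts in $\xi_m$ alone also gives
\begin{equation}\label{IBP}
\E[(\xi_m-1)V]=\E[\xi_m\partial_mV]\qquad\text{if }\xi_m\partial_mV\in L^1.
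\end{equation}

Throughout the proofs,
\[
X_t=N_t-\mu t,\qquad Y_t=\int_0^t(Z_s-\bar z)ds,\qquad w_t(s)=u(t-s)-u(-s).
\]
For $f\in L^1\cap L^\infty$, let $\Delta_f(x)=\sup_{|r|\le x}\Vert f(\cdot+r)-f\Vert_{L^1}$. We call a family $(f_T)$ \emph{flat} if, as $T\to\infty$,
\[
\Vert f_T\Vert_{L^\infty}\to0,\qquad\sup_{x>0}\frac{\Delta_{f_T}(x)}x\to0,\qquad\int_0^\infty\frac{\Delta_{f_T}(x)^2}{x^2}dx=O(1).
\]
Linear combinations of flat families are flat.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{construction}, $Z_0$ has all moments. By Lemma \ref{inversion},
\begin{equation}\label{XZ}
X_t=Z_0-Z_t-\int_\R w_t\,dY,\qquad t\in\R.
\end{equation}
By Lemma \ref{martingale}, there is a stationary predictable process $\zeta$ with $\sigma^2=\E[\zeta_0^2\lambda_0]<\infty$ such that $M_t=\int_0^t\zeta_s(N(ds)-\lambda_sds)$ satisfies
\begin{equation}\label{YM}
\Vert Y_t-M_t\Vert_2=o(\sqrt t)\ \text{ as }t\to\infty,\qquad\Vert Y_t\Vert_p\le C_p\sqrt t\ \text{ for }t\ge0,\ p<\infty.
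\end{equation}
In particular $\Var(Y_t)/t\to\sigma^2$. Lemma \ref{positive} shows that $\sigma>0$. Lemma \ref{weights} deduces from \eqref{YM} that
\begin{equation}\label{L2}
\Bigl\Vert\int f\,dY\Bigr\Vert_2^2\le C\Vert f\Vert_{L^2}^2+C\int_0^\infty\frac{\Delta_f(x)^2}{x^2}dx,
\end{equation}
and that for every flat family with $\Vert f_T\Vert_{L^2}\to c$,
\begin{equation}\label{flatCLT}
\int f_T\,dY\to\mathcal N(0,\sigma^2c^2),\qquad\Bigl\Vert\int f_T\,dY\Bigr\Vert_2\to\sigma c.
\end{equation}

(i) Since $u$ is nonincreasing and $(x-y)^2\le x^2-y^2$ for $0\le y\le x$,
\begin{equation}\label{wbounds}
\int_0^tu^2\le v(t)\le2\int_0^tu^2,\qquad\Vert w_t\Vert_{L^1}\le2\int_0^tu,\qquad\Vert w_t\Vert_{L^\infty}\le u(0).
\end{equation}
Theorem \ref{renewal} gives $u(t)\le\min(u(0),2/G(t))$ and $1/G(t)\le1/t+t^{-1}\int_0^tu$. Together with Hardy's inequality $\int_0^t(x^{-1}\int_0^xu)^2dx\le4\int_0^tu^2$, these prove \eqref{vorder}.

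The function $w_t(\cdot+r)-w_t$ is a difference of two translates of $w_r$. Hence $\Delta_{w_t}(x)\le4\int_0^{x\wedge t}u$, and Hardy's inequality gives
\[
\frac{\Delta_{w_t}(x)}x\le4u(0),\qquad\int_0^\infty\frac{\Delta_{w_t}(x)^2}{x^2}dx\le80\,v(t).
\]
By \eqref{XZ} and \eqref{L2}, for every kernel,
\begin{equation}\label{varbound}
\Var(N_t)\le C\Bigl(1+\int_0^tu^2\Bigr).
\end{equation}
If $v(t)\to\infty$, the family $w_t/\sqrt{v(t)}$ is flat and has $L^2$ norm one. So (i) follows from \eqref{XZ} and \eqref{flatCLT}.

(ii) Let $u_T(x)=u(Tx)/u(T)$, which tends to $x^{-\kappa}$. For $x\ge x_0\ge1$ and $A>0$,
\begin{equation}\label{tail}
u_T(x)-u_T(x+A)\le1-\frac{u((1+A/x_0)Tx)}{u(Tx)}\to1-\Bigl(1+\frac A{x_0}\Bigr)^{-\kappa}
\end{equation}
uniformly in $x$, and the limit is small when $x_0$ is large. Now
\[
\frac{v(T)}{Tu(T)^2}=\int_0^1u_T(x)^2dx+\int_0^\infty(u_T(x)-u_T(x+1))^2dx.
\]
For $\kappa<1/2$ we may pass to the limit. Near $0$ we use Potter's bounds, and near $\infty$ we use \eqref{tail} and $\int_1^\infty(u_T(x)-u_T(x+1))dx\le1$. The limit is the constant in the Mandelbrot--Van Ness representation of $B_H$ \cite{MVN},
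\[
\frac1{1-2\kappa}+\int_0^\infty(x^{-\kappa}-(1+x)^{-\kappa})^2dx=\frac{\Gamma(1-\kappa)^2}{\Gamma(2-2\kappa)\cos\pi\kappa}.
\]
Thus $v(T)\sim b(T)^2/(\Gamma(2-2\kappa)\cos\pi\kappa)$, which is regularly varying with index $2H$. Since $w_t-w_s$ is a translate of $w_{t-s}$, we have $2\int w_sw_t=v(s)+v(t)-v(|t-s|)$. Applying \eqref{flatCLT} to the flat families $\sum_ic_iw_{t_iT}/b(T)$ gives the convergence of the finite-dimensional distributions.

For tightness, note that
\[
\int w_t\,dY=u(\infty)Y_t+\int_{(0,\infty)}(Y_t-Y_{t-x}-Y_0+Y_{-x})\,\mathsf m(dx).
\]
By \eqref{YM}, the integrand has $L^p$ norm at most $C_p\sqrt{x\wedge t}$. Hence, by Karamata's theorem and Potter's bounds, for $1\le t\le2T$,
\[
\Vert X_t\Vert_p\le C_p+C_p\int_0^t\frac{u(x)}{\sqrt x}dx\le C_p\,b(t)\le C_p\,b(T)\Bigl(\frac tT\Bigr)^{H/2}.
\]
Take $p>2/H$. By Kolmogorov's criterion, the linear interpolation of $X$ between integer times is tight after rescaling. On $[0,T]$ it differs from $X$ by at most $\max_{0\le j\le T}N(j,j+1]$, whose $L^p$ norm is $O(T^{1/p})=o(b(T))$. This proves (ii).

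(iii) Let $\psi$ be supported in $[-A,A]$ and let $\psi_T=\psi(\cdot/T)$. Integrating by parts and using \eqref{XZ} and $\int\psi_T'=0$, we get $\int\psi_T\,dX=\int f_T\,dY$, where
\[
f_T(s)=\psi_T'(s)+\int\psi_T'(t)w_t(s)dt=\int_{[0,\infty)}\psi_T'(s+x)U(dx)
\]
and $U(dx)=\delta_0(dx)+u(x)dx$. The same formula with $\psi_T''$ gives $f_T'$. By \eqref{wbounds}, $\Vert f_T\Vert_{L^1}\le CU(T)$ and $\Vert f_T'\Vert_{L^1}\le CU(T)/T$. So $\Delta_{f_T}(x)\le C(x\wedge T)U(T)/T$, and the family $\sqrt Tf_T/U(T)$ is flat. Its $L^2$ norm equals that of
\[
g_T(s)=\frac{Tf_T(Ts)}{U(T)}=\int_{[0,\infty)}\psi'(s+x)\frac{U(T\,dx)}{U(T)}.
\]
The functions $g_T$ converge pointwise to $g(s)=(1-\kappa)\int_0^\infty\psi'(s+x)x^{-\kappa}dx$. They are bounded in $L^1\cap L^\infty$ and vanish for $s>A$. For $s<-A$ they satisfy $|g_T(s)|\le C(u_T(|s|-A)-u_T(|s|+A))$. By \eqref{tail}, which holds for all $\kappa<1$, they converge in $L^2$. Finally, $|\hat g(\omega)|=\Gamma(2-\kappa)|\omega|^\kappa|\hat\psi(\omega)|$ and $U(T)/\sqrt T\sim b(T)/\Gamma(2-\kappa)$. So (iii) follows from \eqref{flatCLT} and Plancherel's theorem.
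\end{proof}

The first lemma is in the spirit of the limit theorems for linear processes of Davydov \cite{Davydov}.

\begin{lemma}\label{weights}
Property \eqref{YM} implies \eqref{L2} and \eqref{flatCLT}.
\end{lemma}

\begin{proof}
The process $Y-M$ is centered and continuous in $L^2$, and it has stationary increments. So there is a spectral measure $\varrho$ with $\Vert\int f\,d(Y-M)\Vert_2^2=\int|\hat f|^2d\varrho$ for step functions and, by approximation, for all $f\in L^1\cap L^2$. Taking $f=1_{(0,x]}$ gives
\[
\epsilon(x):=x\,\varrho\Bigl[-\frac\pi x,\frac\pi x\Bigr]\le\frac{\pi^2}{4x}\Vert Y_x-M_x\Vert_2^2.
\]
Thus $\epsilon$ is bounded and tends to $0$ at infinity, and $\varrho\{0\}=0$. A translation by $\pi/\omega$ changes the sign of $\hat f(\omega)$, so $|\hat f(\omega)|\le\frac12\Delta_f(\pi/|\omega|)$. Since $\Delta_f$ is nondecreasing and subadditive, $\Delta_f(y)^2\le6\int_0^y\Delta_f(x)^2dx/x$. By Fubini's theorem,
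\[
\Bigl\Vert\int f\,d(Y-M)\Bigr\Vert_2^2\le2\int_0^\infty\frac{\Delta_f(x)^2}{x^2}\epsilon(x)dx.
\]
Since $\Vert\int f\,dM\Vert_2=\sigma\Vert f\Vert_{L^2}$, this proves \eqref{L2}. The right side tends to $0$ along a flat family, so it remains to apply Theorem \ref{MCLT} to $f_T\zeta$.

The Lindeberg condition holds because $\Vert f_T\Vert_{L^\infty}\to0$. Let $K_s=\zeta_s^2\lambda_s$ and let $K^r_s$ be its average over $[s,s+r]$. Then
\[
\E\Bigl|\int f_T^2(K_s-\sigma^2)ds\Bigr|\le2\sigma^2\Vert f_T\Vert_{L^\infty}\Delta_{f_T}(r)+\Vert f_T\Vert_{L^2}^2\,\E|K_0^r-\sigma^2|.
\]
Let $T\to\infty$ and then $r\to\infty$. By the ergodic theorem the right side tends to $0$.
\end{proof}

We now come to the key estimate, which is deterministic. Let $\mathcal K$ be the convex set of functions
\[
F(s)=c+\int_{[0,\infty)}(h(x)-h(x+s))\nu(dx),\qquad s\ge0,
\]
where $c\in\R$ and $\nu\neq0$ is a positive measure with $\sup_x\nu[0,x]/(1+x)<\infty$. In case (b) we also require $F(\infty)=\infty$. Such a function describes the future of $Z$ if no new point arrives. The derivative $F'(s)=\int k(x+s)\nu(dx)$ is positive, continuous, nonincreasing and log-convex. Since $k$ is log-convex,
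\begin{equation}\label{ratio}
s\mapsto F'(\tau+s)/k(s)\quad\text{is nondecreasing for every }\tau\ge0.
\end{equation}

Given $F_1\in\mathcal K$ and inputs $\xi_1,\xi_2,\ldots>0$, define gaps $\tau_n>0$ and functions $F_n\in\mathcal K$ by
\begin{equation}\label{recursion}
\int_0^{\tau_n}\lambda(F_n(s))ds=\xi_n,\qquad F_{n+1}(s)=F_n(\tau_n+s)-h(s).
\end{equation}
With $T_n=\tau_1+\dots+\tau_n$ we have
\begin{equation}\label{unrolled}
F_{n+1}(0)=F_1(T_n)-\sum_{j=1}^nh(T_n-T_j).
\end{equation}
Define the positive numbers
\[
\ell_n=\lambda(F_n(\tau_n)),\qquad\gamma_n=\frac1{\ell_n}\int_0^{\tau_n}\lambda'(F_n(s))ds.
\]
By the implicit function theorem, $\tau_n$ and $F_n(s)$ are $C^1$ functions of the inputs and of any parameter on which $F_1$ depends affinely. This is also true in case (b), because $F_n$ vanishes at no more than one point. We write $\partial_m=\partial/\partial\xi_m$. Then $\partial_m\tau_m=1/\ell_m$, and we put
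\[
R_{n,m}=-\ell_m\,\partial_m\tau_n,\qquad n>m.
\]

The next lemma says that when one gap is lengthened, every later gap gets shorter, and the total correction never exceeds the original delay. It is a nonlinear analogue of Kaluza's theorem \cite{Kaluza} on the reciprocal of a power series with log-convex coefficients.

\begin{lemma}\label{response}
(i) For $n>m$, the function $\partial_mF_n/F_n'$ is nonnegative and nondecreasing. Moreover,
\begin{equation}\label{substochastic}
R_{n,m}\ge0,\qquad\sum_{n>m}R_{n,m}\le1,\qquad\sum_{m<n}R_{n,m}\gamma_m\le\gamma_n.
\end{equation}

(ii) Run \eqref{recursion} with the same inputs from a second function $F_1^*$. Suppose either that $F_1^*\in\mathcal K$ and $F_1^*-F_1$ is nonnegative and nondecreasing, or that $F_1^*\equiv F_1(\infty)<\infty$. Then $\tau_n^*\le\tau_n$ and $F_n^*\ge F_n$ for all $n$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative in a parameter, and put $q_n=\dot F_n/F_n'$. Differentiating \eqref{recursion} gives
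\begin{equation}\label{linearized}
\ell_n\dot\tau_n=\dot\xi_n-\int_0^{\tau_n}q_n(s)\,d\lambda(F_n(s)),\qquad q_{n+1}(s)=\bigl(q_n(\tau_n+s)+\dot\tau_n\bigr)\varphi_n(s),
\end{equation}
where
\[
\varphi_n(s)=\frac{F_n'(\tau_n+s)}{F_n'(\tau_n+s)+k(s)}\in(0,1).
\]
By \eqref{ratio}, $\varphi_n$ is nondecreasing.

Suppose that $\dot\xi_n=0$ and that $q_n$ is nonnegative and nondecreasing. The measure $d\lambda(F_n(s))$ on $[0,\tau_n]$ has mass at most $\ell_n$, so
\begin{equation}\label{step}
0\le-\dot\tau_n\le q_n(\tau_n).
\end{equation}
Hence $q_{n+1}$ is again nonnegative and nondecreasing, and $\sup q_{n+1}\le\sup q_n-|\dot\tau_n|$. We apply this induction step to three parameters.

First take the parameter $\xi_m$. Then $q_{m+1}=\varphi_m/\ell_m$ is nonnegative, nondecreasing and at most $1/\ell_m$. This gives all of (i) except the last inequality.

Next add a constant $c$ to $F_1$ and keep the inputs fixed. Then $q_1=1/F_1'$ is nondecreasing, so $\dot\tau_n\le0$ for all $n$. The perturbed gaps $\tau_m^c$ are also produced by the original $F_1$ with the inputs $\xi_m^c=\int_0^{\tau_m^c}\lambda(F_m^c(s)-c)ds$. The derivative of $\xi_m^c$ at $c=0$ is $-\ell_m\gamma_m$. By the chain rule, $\dot\tau_n=-\gamma_n+\sum_{m<n}R_{n,m}\gamma_m$. This completes (i).

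For (ii), start from $F_1+c(F_1^*-F_1)$ with $0<c<1$. In the first case $q_1$ is nonnegative and nondecreasing because the derivative of a function in $\mathcal K$ is nonincreasing. In the second case
\[
q_1(s)=\frac1{1-c}\int_0^\infty\frac{F_1'(s+x)}{F_1'(s)}dx,
\]
which is nondecreasing because $F_1'$ is log-convex. So $\dot\tau_n\le0$ and $\dot F_n\ge0$. Integrate in $c$ and use continuity at the endpoints.
\end{proof}

Next we construct the stationary solutions.

\begin{lemma}\label{construction}
In each case of Theorem \ref{existence} there is an ergodic stationary solution for which $Z_0$ and $\lambda(Z_0)$ have all moments. In case (a), so does $1/\lambda(Z_0)$.
\end{lemma}

\begin{proof}
Fix $\rho\in(\inf\lambda,\sup\lambda)$. Let $N$ have no points in $(-\infty,0]$ and the intensity $\lambda(Z_{t-})$ for $t>0$, where
\[
Z_t=\rho G(t)-\int_{(0,t]}h(t-s)N(ds)\quad(t\ge0),\qquad Z_t=0\quad(-\infty\le t<0).
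\]
Since $-N_t\le Z_t\le\rho t$, the process $N$ is dominated by a Poisson process on each bounded interval, and all the expectations below are finite. Let $X^\rho_t=N_t-\rho t^+$. Integration by parts gives $Z=k*X^\rho-X^\rho$, so
\begin{equation}\label{flatinv}
X^\rho=-Z-u*Z.
\end{equation}
Since $(u*Z)_t=\int\mathsf m(dx)\int_{t-x}^tZ_sds$, for $t>0$ this reads
\[
dZ_t=\rho\,dt-dN_t+\int(Z_{t-x}-Z_t)\,\mathsf m(dx)\,dt.
\]

Let $\Psi(z)=e^{a_+z}+e^{-a_-z}$, where $a_\pm>0$ satisfy
\[
(1-e^{-a_+})\sup\lambda>\rho a_+,\qquad(e^{a_-}-1)\inf\lambda<\rho a_-.
\]
These inequalities hold for small $a_\pm$. The first holds for every $a_+$ if $\sup\lambda=\infty$, and the second for every $a_-$ if $\inf\lambda=0$. Considering $z\to\pm\infty$, we find $c>0$ with
\[
\rho\Psi'(z)+\lambda(z)(\Psi(z-1)-\Psi(z))\le C-c\Psi(z).
\]
By convexity, the memory term satisfies
\[
\int_0^T\Psi'(Z_t)(Z_{t-x}-Z_t)dt\le\int_0^T(\Psi(Z_{t-x})-\Psi(Z_t))dt\le\Psi(0)T.
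\]
Taking expectations in the change of variables formula for $\Psi(Z_T)\ge0$, we obtain
\begin{equation}\label{lyapunov}
\int_0^T\E[\Psi(Z_t)]dt\le CT,\qquad T\ge1.
\end{equation}
We always have $\lambda(z)\le Ce^{Cz^+}$, and in case (a) we have $1/\lambda(z)\le Ce^{Cz^-}$. So \eqref{lyapunov} bounds the time averages of all the moments in the statement.

Shift time by an independent variable $S$ that is uniform on $[0,T]$. By \eqref{lyapunov}, the laws of $(N(S+\cdot),Z_S)$ are tight as $T\to\infty$, with the vague topology on the first component. By Skorokhod's theorem we may assume almost sure convergence along a subsequence. On a fixed window, the shifted pairs satisfy \eqref{dynamics} up to the term $\rho\int_{S+s}^{S+t}h$, which tends to $0$ in probability. The part $x>r$ of the integral in \eqref{dynamics} has mean at most $C(t-s)h(r)$, uniformly in large $T$. Hence $Z_{S+t}$ converges in probability for each $t$, and the limit is a stationary pair satisfying \eqref{dynamics}.

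The limit has the required moments by Fatou's lemma. By \eqref{dynamics}, the supremum of $Z_{S+t}$ over a bounded window is tight. So with probability close to one the points in the window are contained in a Poisson process of fixed rate, and the limit is simple. The martingale property of $N_t-\int_0^t\lambda(Z_s)ds$ passes to the limit by uniform integrability. Invariant events belong to every $\mathcal F_t$ up to null sets, so almost every ergodic component has all these properties too.

Suppose that $\Vert h\Vert_{L^1}=\infty$. By \eqref{flatinv}, \eqref{lyapunov} and $\Vert w_t\Vert_{L^1}\le2U(t)$, the limit satisfies $\E|N_t-\rho t|\le CU(t)=o(t)$. So almost every component has mean intensity $\rho$, and we take $\rho=\mu$. If $\Vert h\Vert_{L^1}<\infty$, the same truncation shows that the limit satisfies $Z_t=\rho\Vert h\Vert_{L^1}-\int_{(-\infty,t]}h(t-s)N(ds)$. We then apply the construction to $\lambda(\cdot-\rho\Vert h\Vert_{L^1})$ and subtract $\rho\Vert h\Vert_{L^1}$ from $Z$.
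\end{proof}

To use Lemma \ref{response} we pass to the Palm measure, as Robert and Vignoud \cite{Robert} do. We refer to \cite{BB} for the facts below. Consider any ergodic stationary solution. Number its points so that $T_0\le0<T_1$, and let $\tau_n=T_n-T_{n-1}$. Under the Palm measure $\PP^0$ we have $T_0=0$, the sequence $(\tau_n,Z_{T_n})_{n\in\mathbb Z}$ is stationary and ergodic, and $\E^0[\tau_1]=1/\mu$. Under $\PP$, the configuration seen from $T_0$ has density $\mu\tau_1$ with respect to $\PP^0$. For $f\ge0$,
\begin{equation}\label{papangelou}
\mu\,\E^0[f(Z_{0-})]=\E[\lambda(Z_0)f(Z_0)].
\end{equation}

Let $\mathcal G_n=\sigma(\tau_j,Z_{T_j}:j\le n)$ and $\xi_n=\int_{T_{n-1}}^{T_n}\lambda_tdt$. The variable $\xi_n$ is $\mathcal G_n$-measurable. By the random time change theorem, under $\PP^0$ it is standard exponential and independent of $\mathcal G_{n-1}$. Let $F_n\in\mathcal K$ be given by $c=Z_{T_{n-1}}$ and $\nu=\sum_{j<n}\delta_{T_{n-1}-T_j}$. By \eqref{dynamics}, $Z_{T_{n-1}+s}=F_n(s)$ for $0\le s<\tau_n$, and \eqref{recursion} holds for all $n\in\mathbb Z$. The derivative $\partial_m$ is taken with $F_m$ and the later inputs fixed. The recursion can be started at any index, so \eqref{substochastic} holds with $m$ and $n$ ranging over $\mathbb Z$.

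\begin{proof}[Proof of Theorem \ref{existence}]
Existence is Lemma \ref{construction}. For uniqueness, take two ergodic stationary solutions, with the same mean intensity $\mu$ if $\Vert h\Vert_{L^1}=\infty$. Couple their Palm versions so that they have the same inputs $(\xi_n)_{n\in\mathbb Z}$ and are conditionally independent given these inputs. The coupling is stationary in $n$. Mark the second solution with a tilde and put $\vartheta_n=\tau_n\wedge\tilde\tau_n$. We show that $\tau_n=\tilde\tau_n$.

Suppose that $\Vert h\Vert_{L^1}<\infty$. Then $F_1(\infty)=\tilde F_1(\infty)=0$, so Lemma \ref{response}(ii) applies to both solutions with $F_1^*\equiv0$. It gives $\tau_n^*\le\vartheta_n$ and $F_{n+1}^*(0)\ge F_{n+1}(0)$. By \eqref{unrolled}, for $n\ge2$,
\[
0\le h(\vartheta_n)-h(\tau_n)\le\sum_{j=1}^n\bigl(h(T_n^*-T_j^*)-h(T_n-T_j)\bigr)\le-F_1(T_n)\to0.
\]
A stationary sequence that tends to zero vanishes. So $\tau_n=\vartheta_n$, and by symmetry $\tilde\tau_n=\vartheta_n$.

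Suppose that $\Vert h\Vert_{L^1}=\infty$ and that $\tau_0\ne\tilde\tau_0$ with positive probability. Then $\E[\vartheta_0]<1/\mu$, so we can choose $a$ and $\rho$ with $\E[\vartheta_0]<a<1/\rho<1/\mu$. By the ergodic theorem, there is an invariant event of positive probability on which
\[
D=\sup_{n\ge0}\Bigl(\sum_{j=1}^n\vartheta_j-an\Bigr)\qquad\text{and}\qquad D_n=\sup_{i\ge0}\Bigl(\sum_{j=n-i+1}^n\vartheta_j-ai\Bigr)
\]
are all finite. Choose a finite random $K\ge\max(Z_0,\tilde Z_0)$ such that both solutions have at most $K+\rho x$ points in $[-x,0]$ for every $x\ge0$. Let
\[
F_1^*(s)=K+\rho G(s)+K(1-h(s)).
\]
This function is in $\mathcal K$. Since $k$ is nonincreasing, its derivative $\rho h+Kk$ dominates $F_1'$ and $\tilde F_1'$. So Lemma \ref{response}(ii) gives $\tau_n^*\le\vartheta_n$ and $Z_{T_n}\le F_{n+1}^*(0)$. By \eqref{unrolled},
\begin{align*}
Z_{T_n}&\le2K+\rho G(an+D)-\sum_{i=0}^{n-1}h(ai+D_n)\\
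&\le2K+\rho D+\frac{D_n}a-\Bigl(\frac1a-\rho\Bigr)G(an).
\end{align*}
On our event, the finite stationary sequence $Z_{T_n}-D_n/a$ therefore tends to $-\infty$. This is impossible.

In both cases the two solutions have the same points. By \eqref{dynamics}, $Z-\tilde Z$ is constant in time, and the constant is zero because $\xi_1=\tilde\xi_1>0$. This proves uniqueness among ergodic solutions. For integrable $h$, the ergodic decomposition extends it to all stationary solutions.

We record a consequence. Two conditionally independent copies of one solution coincide, so the solution is a function of $(\xi_j)_{j\in\mathbb Z}$. Since $(\xi_j)_{j>n}$ is independent of $\mathcal G_n$, it follows that
\begin{equation}\label{causal}
\mathcal G_n=\sigma(\xi_j:j\le n)\quad\text{up to $\PP^0$-null sets.}
\end{equation}

It remains to prove \eqref{centered}. Let $V(x)=1+\int_0^xu^2$, so that $\Vert X_x\Vert_2\le CV(x)$ by \eqref{varbound}. We have
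\[
\int_0^\infty kV=1+\int_0^\infty hu^2\le1+C\int_0^\infty\frac{h}{(1+G)^2}<\infty,
\]
and hence also $h(r)V(r)\to0$. Integration by parts now shows that the limit in \eqref{centered} exists and equals $W_t=\int_0^\infty k(x)(X_t-X_{t-x})dx$. By \eqref{dynamics}, $Z_t+W_t$ does not depend on $t$. By ergodicity it equals its mean $\bar z$.
\end{proof}

We return to the unique solution, which has the moments given in Lemma \ref{construction}.

\begin{lemma}\label{inversion}
Formula \eqref{XZ} holds. In particular, $\Vert X_t\Vert_p\le C_pU(t)$ for $t\ge0$ and $p<\infty$.
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{dynamics}, the process $n(s)=X_{s+t}-X_s$ solves
\[
(k*n)(s)-n(s)=Z_{s+t}-Z_s.
\]
Since $w_t\in L^1$ and $u-k*u=k$, the process $Z_s-Z_{s+t}-\int w_t(r-s)dY_r$ solves the same equation. The difference $J(s)$ of the two is stationary, integrable and centered, and $J=k*J$. Let $\Phi(x)=\sqrt{1+x^2}$. By stationarity, Jensen's inequality $\E\Phi(J(0))\le\int k(x)\E\Phi(J(-x))dx$ is an equality. Since $\Phi$ is strictly convex and $k>0$, we get $J(-x)=J(0)$ for almost every $x>0$. By ergodicity $J=0$. The moment bound follows from $\Vert w_t\Vert_{L^1}\le2U(t)$.
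\end{proof}

Under $\PP^0$, define the stationary sequences
\[
y_n=\int_0^{\tau_n}(F_n(s)-\bar z)ds,\qquad z_n=F_n(\tau_n)-\bar z.
\]
Then $\E^0[y_n]=\E[Z_0-\bar z]/\mu=0$ and $S_n:=y_1+\dots+y_n=Y_{T_n}$.

\begin{lemma}\label{moments}
Under $\PP^0$, the variables $\tau_n$, $y_n$, $z_n$, $Z_{T_n}$, $\gamma_n$ and $\xi_n/(\ell_n^2\gamma_n)$ have all moments, and $\E^0[\gamma_n^{-1/2}]<\infty$. Moreover,
\begin{equation}\label{dy}
\ell_m\partial_my_m=z_m,\qquad\ell_m\partial_my_n=R_{n,m}(\Theta_{n,m}-z_n)\quad(n>m),
\end{equation}
where $0<\Theta_{n,m}\le\Theta_n$ for a stationary sequence $\Theta_n$ that has all moments.
\end{lemma}

\begin{proof}
By \eqref{papangelou} and Lemma \ref{construction}, the variables $F_n(\tau_n)$, $F_n(0)=F_{n-1}(\tau_{n-1})-1$ and $\ell_n$ have all moments. In case (a), so does $1/\ell_n$. By \eqref{linearized}, formula \eqref{dy} holds with
\[
\Theta_{n,m}=\ell_n\frac{\int_0^{\tau_n}\partial_mF_n(s)ds}{\int_0^{\tau_n}\lambda'(F_n(s))\partial_mF_n(s)ds}.
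\]
If the denominator vanishes, then so does the numerator by Lemma \ref{response}(i), and we set $\Theta_{n,m}=\Theta_n$.

In case (a), let $L_n=\alpha(1+|F_n(0)|+|F_n(\tau_n)|)^\alpha$. On the $n$th gap, $\lambda/L_n\le\lambda'\le\alpha\lambda$ and $\lambda\ge e^{-\alpha}\ell_{n-1}$. Hence
\[
\tau_n\le\frac{e^\alpha\xi_n}{\ell_{n-1}},\qquad\frac{\xi_n}{L_n\ell_n}\le\gamma_n\le\frac{\alpha\xi_n}{\ell_n},\qquad\Theta_{n,m}\le\Theta_n:=\frac{e^\alpha L_n\ell_n}{\ell_{n-1}}.
\]

In case (b), Lemma \ref{inversion} and Theorem \ref{renewal} give
\[
\mu t\,\PP^0(\tau_1>2t)\le\PP(N_t=0)\le\bigl(\Vert X_t\Vert_p/(\mu t)\bigr)^p\le C_pG(t)^{-p}.
\]
Since $G$ grows at least as a positive power of $t$, the gap $\tau_n$ has all moments. So does $1/k(\tau_n)$, because $k$ is regularly varying by the monotone density theorem. The length of the part of the gap on which $F_n>0$ is $x=\ell_n\gamma_n$. We have $\xi_n\le\ell_nx$, and $\ell_n\ge xk(\tau_n)$ because $F_n'\ge k$. Thus $\xi_n/(\ell_n^2\gamma_n)\le1$ and $\gamma_n\le1/k(\tau_n)$. Since $\partial_mF_n/F_n'$ is nondecreasing, its average with respect to $dF_n$ over the whole gap is at most its average over the part where $F_n>0$. This gives $\Theta_{n,m}\le\Theta_n:=|F_n(0)|+F_n(\tau_n)$.

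In both cases $\gamma_n^{-1/2}$ is the product of $\xi_n^{-1/2}\in L^{3/2}$ and a variable with all moments. So it is integrable.
\end{proof}

We have no information on the rate at which $R_{n,m}$ decays. The next lemma shows that the two sum bounds in \eqref{substochastic} are enough.

\begin{lemma}\label{transport}
Let $V_0\ge0$ have all moments under $\PP^0$, and let $V_n=V_0\circ\theta_{T_n}$. Then $\sum_{n>0}R_{n,0}V_n$ and $\sum_{m<0}R_{0,m}\gamma_mV_m$ have all moments.
\end{lemma}

\begin{proof}
Call the first sum $W$. For $p\ge1$, Jensen's inequality, stationarity and \eqref{substochastic} give
\[
\E^0[\gamma_0W^p]\le\E^0\Bigl[\sum_{n>0}\gamma_0R_{n,0}V_n^p\Bigr]=\E^0\Bigl[V_0^p\sum_{m<0}R_{0,m}\gamma_m\Bigr]\le\E^0[\gamma_0V_0^p]<\infty.
\]
By H\"older's inequality, $\E^0[W^p]\le\E^0[\gamma_0W^{3p}]^{1/3}\E^0[\gamma_0^{-1/2}]^{2/3}<\infty$. In the same way, the $p$th moment of the second sum is at most
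\[
\E^0\Bigl[\gamma_0^{p-1}\sum_{m<0}R_{0,m}\gamma_mV_m^p\Bigr]=\E^0\Bigl[\gamma_0V_0^p\sum_{n>0}R_{n,0}\gamma_n^{p-1}\Bigr].
\]
This is finite by the first part.
\end{proof}

We can now carry out a martingale approximation in the manner of Gordin \cite{Gordin}.

\begin{lemma}\label{martingale}
There is a stationary predictable process $\zeta$ with $\E[\zeta_0^2\lambda_0]<\infty$ for which \eqref{YM} holds.
\end{lemma}

\begin{proof}
We first work under $\PP^0$. Let $J_n=|z_n|+\Theta_n$. By Lemmas \ref{moments} and \ref{transport},
\[
A_m:=\ell_m\sum_{n\ge m}|\partial_my_n|\le J_m+\sum_{n>m}R_{n,m}J_n
\]
has all moments. So do $\sqrt{\xi_m}/\ell_m$ and $V_m:=A_m\xi_m/(\ell_m^2\gamma_m)$. Since $|\partial_mS_n|\le A_m/\ell_m$,
\[
\sum_{m\le n}\xi_m(\partial_mS_n)^2\le\sum_{i=1}^n\sum_{m\le i}\gamma_mV_m\,\ell_m|\partial_my_i|\le\sum_{i=1}^nJ_i\Bigl(\gamma_iV_i+\sum_{m<i}R_{i,m}\gamma_mV_m\Bigr).
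\]
By Lemma \ref{transport}, the terms of the last sum form a stationary sequence with all moments. Apply \eqref{PI} conditionally on $\mathcal G_r$ and let $r\to-\infty$. The $\sigma$-algebra $\bigcap_r\mathcal G_r$ is trivial by \eqref{causal}, so we obtain
\begin{equation}\label{Sp}
\Vert S_n\Vert_p\le C_p\sqrt n.
\end{equation}

Let $P_m=\E^0[\,\cdot\,|\mathcal G_m]-\E^0[\,\cdot\,|\mathcal G_{m-1}]$. If $V$ is a finite sum of the $y_i$, then \eqref{PI} in the single variable $\xi_m$ gives $\Vert P_mV\Vert_p\le C_p\Vert\sqrt{\xi_m}\,\partial_mV\Vert_p$. The variables $r_j=\sqrt{\xi_0}\sum_{i>j}|\partial_0y_i|$ decrease to $0$ and are dominated by $A_0\sqrt{\xi_0}/\ell_0$. Hence
\[
d_m=\sum_{i\ge m}P_my_i
\]
converges in every $L^p$ and defines a stationary sequence of martingale differences. We have the orthogonal decomposition
\[
S_n':=S_n-\sum_{m=1}^nd_m=\sum_{m\le0}P_mS_n-\sum_{m=1}^n\sum_{i>n}P_my_i.
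\]
Since $(r_j-r_{j+n})^2\le r_j^2-r_{j+n}^2$,
\[
\Vert S_n'\Vert_2^2\le C\sum_{j\ge0}\E^0(r_j-r_{j+n})^2+C\sum_{j=0}^{n-1}\E^0r_j^2\le2C\sum_{j=0}^{n-1}\E^0r_j^2=o(n).
\]
By \eqref{Sp}, Burkholder's inequality and interpolation, $\Vert S_n'\Vert_p=o(\sqrt n)$ for every $p<\infty$.

Next we construct $M$. By \eqref{causal} we can write $d_n=D(\omega_n,\xi_n)$ with $\omega_n=(\xi_{n-1},\xi_{n-2},\dots)$. Put $\bar D(\omega,x)=\int_0^\infty D(\omega,x+r)e^{-r}dr$. Then $\bar D(\omega,0)=0$ and $\partial_x\bar D=\bar D-D$. Define
\[
\zeta_t=(D-\bar D)(\omega_n,\Lambda_t),\qquad\Lambda_t=\int_{T_{n-1}}^t\lambda_sds,\qquad T_{n-1}<t\le T_n.
\]
This process is predictable, and it is stationary under $\PP$. The increment $M_t-M_{T_{n-1}}$ equals $\bar D(\omega_n,\Lambda_t)$ for $T_{n-1}\le t<T_n$, and it equals $d_n$ for $t=T_n$. On $\{\xi_n>x\}$ we have $\bar D(\omega_n,x)=\E^0[d_n|\omega_n,\xi_n\wedge x]$. So $\sup_{x\le\xi_n}|\bar D(\omega_n,x)|$ has all moments by Doob's inequality. In particular, $\E[\zeta_0^2\lambda_0]=\mu\E^0[\zeta_{T_1}^2]<\infty$.

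Finally we return to deterministic times. Let
\[
\Xi_n=\sup_{T_0\le t\le T_n}|(Y-M)_t-(Y-M)_{T_0}|.
\]
It is bounded by $\max_{j\le n}|S_j'|$ plus the maximum of $n$ identically distributed variables with all moments. For $p>2$, decomposition into dyadic blocks gives
\[
\Bigl\Vert\max_{j\le2^r}|S_j'|\Bigr\Vert_p\le\sum_{i=0}^r2^{(r-i)/p}\Vert S'_{2^i}\Vert_p=o(2^{r/2}).
\]
Thus $\Vert\Xi_n\Vert_p=o(\sqrt n)$ for all $p$ under $\PP^0$. The same holds under $\PP$, because the density $\mu\tau_1$ is square integrable. For $t\ge1$, considering the least $j\ge0$ with $N_t+1\le2^jt$ gives
\[
|Y_t-M_t|\le2\,\Xi_{N_t+1}\le4\Bigl(2+\frac{N_t}t\Bigr)\sum_{j\ge0}2^{-j}\,\Xi_{\lceil2^jt\rceil}.
\]
By Lemma \ref{inversion}, $N_t/t$ is bounded in every $L^p$. So H\"older's inequality gives $\Vert Y_t-M_t\Vert_2=o(\sqrt t)$. The same argument with $Y$ and \eqref{Sp} gives $\Vert Y_t\Vert_p\le C_p\sqrt t$ for $t\ge1$. For $t\le1$ we simply have $\Vert Y_t\Vert_p\le C_pt$.
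\end{proof}

Inhibition suppresses the fluctuations of $N$, and we must rule out that it also suppresses those of $Y$.

\begin{lemma}\label{positive}
$\sigma>0$, where $\sigma^2=\E[\zeta_0^2\lambda_0]$.
\end{lemma}

\begin{proof}
We work under $\PP^0$. Differentiating $S_n=\int_0^{T_n}(F_1-\bar z)-\sum_{j=1}^nG(T_n-T_j)$ and using \eqref{unrolled}, we get
\begin{equation}\label{dS}
\partial_1S_n=(Z_{T_n}-\bar z)\,\partial_1T_n+\sum_{j=1}^nh(T_n-T_j)\,\partial_1T_j.
\end{equation}
By \eqref{substochastic}, $\partial_1T_j=\ell_1^{-1}(1-\sum_{1<i\le j}R_{i,1})$ is nonnegative and nonincreasing in $j$. So $\partial_1S_n\ge(F_1(T_n)-\bar z)\partial_1T_n$. The function $F_1$ is increasing and $F_1(t)\ge Z_t$. The ergodic process $Z$ is not constant, so it exceeds $\bar z$ at some positive time. It follows that $Q:=\lim_n\partial_1S_n\ge0$, and that $Q=0$ forces $\sum_{n>1}R_{n,1}=1$.

Suppose that $\sigma=0$. Then $M=0$ and $d_1=0$. By \eqref{IBP},
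\[
\E^0[\xi_1Q]=\lim_{n\to\infty}\E^0[(\xi_1-1)S_n]=\E^0[(\xi_1-1)d_1]=0.
\]
Hence $Q=0$ and $\sum_{n>1}R_{n,1}=1$ almost surely. By stationarity, $\E^0[\sum_{m<1}R_{1,m}\gamma_m]=\E^0[\gamma_1]$. So the last inequality in \eqref{substochastic} is an equality, and
\[
\E^0\Bigl[\gamma_1\sum_{n>1}R_{n,1}z_n\Bigr]=\E^0\Bigl[z_1\sum_{m<1}R_{1,m}\gamma_m\Bigr]=\E^0[\gamma_1z_1].
\]
Now \eqref{dy} gives $0=\E^0[\gamma_1\ell_1Q]=\E^0[\gamma_1\sum_{n>1}R_{n,1}\Theta_{n,1}]>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transition}]
Suppose first that the integral is finite. By \eqref{vorder}, \eqref{wbounds} and \eqref{varbound}, $X_t$ is bounded in $L^2$. Let $\eta$ be a weak limit point of $T^{-1}\int_0^TX_sds$. Averaging the identity $X_t=X_{t+s}-X_s\circ\theta_t$ over $s$ gives $X_t=\eta-\eta\circ\theta_t$. Since $N_t$ is an integer, $e^{2\pi i\eta}\circ\theta_t=e^{2\pi i\mu t}e^{2\pi i\eta}$. By \eqref{centered}, $\eta$ is a function of $N$.

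Suppose now that the integral is infinite, so that $v(n)\asymp\sum_{j=1}^nG(j)^{-2}\to\infty$. We use an argument of Mermin--Wagner type \cite{MW}. Under $\PP^0$, let $\delta_j=\partial_0(\tau_0+\dots+\tau_j)$. This sequence is nonnegative and nonincreasing. By \eqref{dS},
\[
\partial_1T_n\sum_{j=1}^nh(T_n-T_j)\le\frac{A_1+|Z_{T_n}-\bar z|}{\ell_1}.
\]
The stationary sequence $\bar\tau_n=1\vee\sup_{i\ge1}(T_n-T_{n-i})/i$ has all moments by the maximal ergodic theorem. The sum on the left is at least $\sum_{i=0}^{n-1}h(i\bar\tau_n)\ge G(n)/\bar\tau_n$. Therefore
\begin{equation}\label{delta}
\Vert\sqrt{\xi_0}\,\delta_j\Vert_p\le C_p/G(j+1),\qquad p<\infty.
\end{equation}

Assume that $\chi\circ\theta_t=e^{i\omega t}\chi$ with $|\chi|=1$ and $\omega\ne0$. We may choose $\chi$ so that this holds for all $t$ on an invariant set of full measure. It then holds under $\PP^0$ too. Fix $\epsilon>0$. By \eqref{causal}, there are $r$ and a function $\chi_r$ of $\xi_{-r},\dots,\xi_r$ with $|\chi_r|\le1$ and $\Vert\chi-\chi_r\Vert_2\le\epsilon$. Let
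\[
V=e^{i\omega T_n}\,\chi_r\,\overline{\chi_r\circ\theta_{T_n}}.
\]
Then $|V|\le1$ and $\Vert V-1\Vert_2\le2\epsilon$. For $r<m<n-r$, the variable $V$ depends on $\xi_m$ only through $T_n$. So \eqref{IBP} gives
\[
\E^0[(\xi_m-1)V]=i\omega\,\E^0[V\xi_m\partial_mT_n].
\]
By Bessel's inequality, the squared moduli of the left sides sum to at most $1$. Put $c_j=\E^0[\xi_0\delta_j]$. By \eqref{delta}, the expectation on the right is within $C\epsilon/G(n-m+1)$ of $c_{n-m}$. Hence
\[
\Bigl(\sum_{r<j<n-r}c_j^2\Bigr)^{1/2}\le\frac1{|\omega|}+C\epsilon\sqrt{v(n)}.
\]
The $c_j$ are bounded and $\epsilon$ is arbitrary, so $\sum_{j<n}c_j^2=o(v(n))$.

By the Cauchy--Schwarz inequality and \eqref{delta},
\[
\E^0[\xi_0\delta_j^2]\le c_j^{1/2}\,\E^0\bigl[\xi_0^{-1/2}(\sqrt{\xi_0}\,\delta_j)^3\bigr]^{1/2}\le Cc_j^{1/2}G(j+1)^{-3/2}.
\]
We apply \eqref{PI} to $T_n$ as in the proof of \eqref{Sp}, and then use H\"older's inequality:
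\begin{align*}
\E^0\Bigl[\Bigl(T_n-\frac n\mu\Bigr)^2\Bigr]&\le C\sum_{j=0}^{n-1}\E^0[\xi_0\delta_j^2]+C\sum_{j\ge0}\E^0[\xi_0(\delta_j-\delta_{j+n})^2]\\
&\le2C\sum_{j=0}^{n-1}\E^0[\xi_0\delta_j^2]\le C\Bigl(\sum_{j=0}^{n-1}c_j^2\Bigr)^{1/4}v(n)^{3/4}=o(v(n)).
\end{align*}
Let $t_n=n/\mu+\sqrt{v(n)}$. The law of the gaps under $\PP$ is absolutely continuous with respect to their law under $\PP^0$, and $T_0\le0$. So
\[
\PP\bigl(X_{t_n}\ge-\mu\sqrt{v(n)}\bigr)=\PP(T_n\le t_n)\to1.
\]
But $t_n\asymp n$, so $v(t_n)\asymp v(n)$ by \eqref{wbounds}. This contradicts Theorem \ref{main}(i), since $\sigma>0$. Hence $N$ is weakly mixing.
\end{proof}

\end{document}
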